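\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Hiding a Vertex in a Spider: A Short Proof of the Degree Lower Bound
for Temporal Exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent explores a temporal graph by visiting all of its $n$ vertices,
crossing at most one edge of the current snapshot in each time step.
Carnevale showed that this can take $\Omega(\Delta n\,(1+\log(n/\Delta)))$
steps even if all snapshots are connected and their union has maximum degree at
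most~$\Delta$. We give a short proof of the full theorem, including the
deterministic construction. We keep the rotating cycle and the expander walks
of the original proof, but we remove both of the devices that it uses to
control the degree, the gate vertices and the Gray code. It is enough to keep
the target vertices in columns of size $O(\Delta)$ and to join only consecutive
columns. The expander is given by five explicit maps. The simpler construction
also yields slightly more: its constants are explicit, and every snapshot is a
spider, a tree with only one vertex of degree greater than two.
\end{abstract}

\medskip\noindent\textbf{Keywords.} temporal exploration, lower bounds,
bounded degree, spiders, expanders.

\section{Introduction}\label{sec:intro}

In a temporal graph the vertices are fixed and the edges may change at every
time step. The exploration problem, due to Michail and Spirakis~\cite{MS16},
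asks how soon an agent that knows all the changes beforehand can visit all $n$
vertices. If the graph is connected at every step, then $O(n^2)$ steps are
enough, and the rotating star of Erlebach, Hoffmann and Kammer~\cite{EHK21}
shows that this many may be needed.

Suppose now that each vertex has at most $\Delta$ different neighbours over the
whole lifetime. Erlebach et al.~\cite{EHK21} gave one family of such graphs
that needs $\Omega(\Delta n)$ steps and another that needs $\Omega(n\log n)$.
Carnevale~\cite[Theorem~1.1]{Car26} recently obtained both delays in a single
graph, which settled a question of Bastide et al.~\cite{BGMRS}. We give a
shorter proof of that theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $\gamma=10^{-6}$ and $\Delta_0=1280$. Given integers $n$ and $\Delta$ with
$\Delta_0\le\Delta\le n-1$, one can construct, deterministically and in time
polynomial in $n$, an always-connected temporal graph $\TG$ on $n$ vertices
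such that:
\begin{enumerate}[(a)]
\item the underlying graph has maximum degree at most $\Delta$;
\item each snapshot is a spanning tree in which one vertex has degree larger
  than three and all others have degree at most two;
\item whatever the start vertex, an exploration takes at least
  $\gamma\,\Delta n\,(1+\log(n/\Delta))$ time steps;
\item the snapshots stop changing after $O(\Delta n\,(1+\log(n/\Delta)))$ time
  steps.
\end{enumerate}
\end{theorem}

This contains the original statement, in which $\Delta_0$ is not explicit and
the other vertices in~(b) may have degree three. Spiders occur
in~\cite[Section~7]{Car26} only in a variant that gives up~(a).

\subsection{The construction in outline}\label{sec:outline}

\subparagraph*{What we keep.}
The plan is Carnevale's. A hub travels around a cycle of length $\Theta(n)$ and
carries $b=\Theta(\Delta)$ branches, which hold vertices called targets.
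Changing branch costs the agent $\Omega(n)$ steps, so in a phase of
$\Theta(\Delta n)$ steps it meets only a small fraction of the branches. From
phase to phase each target changes branch along its own walk in an expander.
The targets are grouped into columns of $b$, and each branch has one target in
each column. There are enough targets to realise all walks of length
$\Theta(1+\log(n/\Delta))$, and one of these walks avoids the agent.

\subparagraph*{What we remove.}
Much of the work in~\cite{Car26} goes into the underlying degree. A target
might get new neighbours in every phase, so the columns are ordered by a Gray
code and the matchings between them are analysed. The hub changes at every
step, so each branch is given a path of extra vertices, the gates, which share
the edges to the hub.

Neither device is needed. \emph{If all branches run through the columns in the
same cyclic order, then a target is adjacent to at most $2b$ other targets,
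however many phases there are}, since that is the total size of the two
neighbouring columns. So any order of the columns will do. Moreover, a branch
can begin in any column. We let all branches begin in a column that depends on
the hub, and then the targets do the work of the gates. The resulting snapshot
is shown in Figure~\ref{fig:snapshot}.

We also ask less of the expander: a set of half the branches only has to grow
by $b/60$. The five permutations of Gabber and Galil~\cite{GG81} achieve this
as they stand. They replace Alon's expanders~\cite{Alon21}, the expander mixing
lemma and the decomposition into perfect matchings. Their theorem is the only
result that we quote, and it is needed only to make the construction
deterministic (Section~\ref{sec:variants}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\footnotesize,
  cyc/.style={circle,draw,fill=white,inner sep=1.5pt},
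  tgt/.style={circle,draw,fill=black!30,inner sep=1.6pt}]
  \foreach \i in {0,...,11} { \node[cyc] (r\i) at ({-30*\i}:1.3) {}; }
  \foreach \i [evaluate=\i as \j using int(\i+1)] in {0,...,10}
    { \draw (r\i)--(r\j); }
  \node[cyc,fill=black] at (r0) {};
  \node[anchor=east,xshift=-2pt] at (r0) {$r_s$};
  \node[anchor=east,xshift=-2pt] at (r1) {$r_{s+1}$};
  \node[anchor=east,xshift=-2pt] at (r11) {$r_{s-1}$};
  \foreach \z in {0,...,4} {
    \draw[black!35,rounded corners]
      ({2.75+1.4*\z},-1.1) rectangle ({3.25+1.4*\z},1.1);
    \foreach \a in {0,1,2}
      { \node[tgt] (x\z\a) at ({3+1.4*\z},{0.8-0.8*\a}) {}; }
  }
  \draw (r0)--(x00)--(x11)--(x21)--(x32)--(x40);
  \draw (r0)--(x01)--(x10)--(x22)--(x31)--(x41);
  \draw (r0)--(x02)--(x12)--(x20)--(x30)--(x42);
  \node at (3,-1.4) {$C_s$};
  \node at (4.4,-1.4) {$C_{s+1}$};
  \node at (6.5,-1.4) {$\cdots$};
  \node at (8.6,-1.4) {$C_{s+q-1}$};
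\end{tikzpicture}
\caption{A schematic snapshot with hub $r_s$. One leg runs around the cycle.
Each other leg is a branch and takes one target from every column, beginning
with $C_s$. At the next step the hub is $r_{s+1}$, and $r_s$ is the far end of
the first leg.}
\label{fig:snapshot}
\end{figure}

\subsection{Related work}\label{sec:related}

The $\Omega(n\log n)$ bound holds already for underlying degree
three~\cite{AGMZ22}. Upper bounds under degree restrictions were proved by
Erlebach and Spooner~\cite{ES18}, Erlebach et al.~\cite{EKLSS19} and Bastide et
al.~\cite{BGMRS}. Meintrup~\cite{Mei26} has now shown that
$O(\Delta n\log^3(1+n/\Delta))$ steps suffice, so Theorem~\ref{thm:main} is
tight up to a factor $O(\log^2(1+n/\Delta))$. We know of no proof of the lower
bound other than that of~\cite{Car26}.

The expanders of Gabber and Galil descend from those of Margulis~\cite{Mar73}.
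Using expander walks to hit a product of large sets is a standard tool in
derandomisation; see Ajtai, Koml\'os and Szemer\'edi~\cite{AKS87} and Linial,
Luby, Saks and Zuckerman~\cite{LLSZ97}. Its use for exploration is due to
Carnevale.

\subsection{Organisation}

Section~\ref{sec:model} gives the definitions and the quoted theorem.
Section~\ref{sec:construction} defines the temporal graph and checks its
degrees. Sections~\ref{sec:ring} and~\ref{sec:assignment} each prove one lemma,
and Section~\ref{sec:proof} combines the two. The remaining sections contain
remarks that the proof does not use.

\section{Preliminaries}\label{sec:model}

A \emph{temporal graph} $\TG=(G_t)_{t\ge1}$ consists of simple undirected
graphs, its \emph{snapshots}, which share one vertex set. Their union is the
\emph{underlying graph}, and $\TG$ is \emph{always-connected} if each of them
is connected. A \emph{temporal walk} with $\ell$ steps is a sequence of
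vertices $v_1,\ldots,v_{\ell+1}$ in which $v_t$ and $v_{t+1}$ are equal or
adjacent in $G_t$, for $1\le t\le\ell$. It is an \emph{exploration} if every
vertex occurs in it. We write $\log$ for the logarithm to base two.

For an integer $m\ge1$, let $B=(\Z/m\Z)^2$ and $b=|B|=m^2$. Let
$\pi_0,\ldots,\pi_4$ be the permutations of $B$ that send $(x,y)$ to
\[
  (x,y),\qquad (x,x+y),\qquad (x,x+y+1),\qquad (x+y,y),\qquad (x+y+1,y),
\]
respectively. For $Y\subseteq B$ put $N(Y)=\pi_0(Y)\cup\cdots\cup\pi_4(Y)$.

\begin{theorem}[Gabber and Galil~\cite{GG81}]\label{thm:gg}
For every $m\ge1$ and every $Y\subseteq B$,
\[
  |N(Y)|\ge\Bigl(1+\frac{2-\sqrt3}{4}\Bigl(1-\frac{|Y|}{b}\Bigr)\Bigr)|Y|.
\]
\end{theorem}

The right-hand side increases with $|Y|$ on $[0,b]$, and $(2-\sqrt3)/4>1/15$.
Hence
\begin{equation}\label{eq:expand}
  |Y|\ge\frac b2\quad\Longrightarrow\quad|N(Y)|\ge\frac b2+\frac b{60}.
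\end{equation}

\section{The construction}\label{sec:construction}

\subsection{Parameters}

Let $1280\le\Delta\le n-1$. Take $m=\lfloor\sqrt{\Delta/20}\rfloor\ge8$, and
let $B$ and $b=m^2\ge64$ be as above. Set
\[
  \tau=\Bigl\lceil\log_5\frac{2n}{\Delta}\Bigr\rceil,\qquad
  q=5^\tau,\qquad
  k=n-bq,\qquad
  L=\Bigl\lfloor\frac b{60}\Bigr\rfloor\Bigl\lfloor\frac k2\Bigr\rfloor.
\]
Then $\tau\ge1$ and
\begin{equation}\label{eq:params}
  \frac{\Delta}{80}\le b\le\frac{\Delta}{20},\qquad
  \frac{2n}{\Delta}\le q<\frac{10n}{\Delta},\qquad
  \frac n2<k<n,
\end{equation}
where the bounds on $k$ follow from those on $b$ and $q$. For $1\le i\le\tau$,
\emph{phase} $i$ is the set of time steps $t$ with $(i-1)L<t\le iL$.

\subsection{Vertices and branches}

There are $k$ \emph{cycle vertices} $r_0,\ldots,r_{k-1}$, indexed modulo $k$.
The other $bq$ vertices are the \emph{targets}. They form $q$ \emph{columns}
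$C_0,\ldots,C_{q-1}$, indexed modulo $q$, where $C_z=\{x_{z,a}:a\in B\}$.

The \emph{branches} are named by the elements of $B$. For $0\le z<q$, let
$z_1,\ldots,z_\tau$ be the digits of $z$ in base five. In phase $i$ we assign
the target $x_{z,a}$ to the branch
\[
  \lambda_i(x_{z,a})=\pi_{z_i}\circ\cdots\circ\pi_{z_1}(a).
\]
This is a permutation applied to $a$, so in each phase a branch receives
exactly one target from each column.

\subsection{Time steps}

Let $t$ be a time step of phase $i$, and let $s\in\{0,\ldots,k-1\}$ be its
residue modulo $k$. The \emph{hub} at time $t$ is $r_t=r_s$. The snapshot $G_t$
is the union of the following $b+1$ paths, all starting at the hub:
\begin{enumerate}[(i)]
\item the path $r_s,r_{s+1},\ldots,r_{s+k-1}$;
\item for each $j\in B$, the path that goes from $r_s$ through the targets of
  branch $j$ in phase $i$, taking them from the columns
  $C_s,C_{s+1},\ldots,C_{s+q-1}$ in this order.
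\end{enumerate}
All snapshots after time $\tau L$ are equal to $G_{\tau L}$.

\subsection{Basic properties}

\begin{proposition}\label{prop:basic}
The temporal graph satisfies (a) and (b) of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The $b+1$ paths cover all vertices and meet only in the hub, which gives~(b).
For~(a), let $0\le s<k$. The vertex $r_s$ is only ever adjacent to $r_{s-1}$,
$r_{s+1}$ and the $b$ targets of $C_s$, and $b+2\le\Delta$. A target in $C_z$
is only ever adjacent to targets in $C_{z-1}\cup C_{z+1}$ and to the vertices
$r_s$ with $0\le s<k$ and $s\equiv z\pmod q$. By~\eqref{eq:params}, their
number is at most $2b+\lceil k/q\rceil\le\Delta/10+\Delta/2+1\le\Delta$.
\end{proof}

\section{The rotating cycle}\label{sec:ring}

Fix a temporal walk $v_1,\ldots,v_{\tau L}$. Let $F_i\subseteq B$ be the set of
branches that it meets in phase $i$, that is,
\[
  F_i=\{\lambda_i(v_t):\ t\text{ lies in phase }i\text{ and }v_t
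  \text{ is a target}\}.
\]
The next lemma condenses the argument of~\cite[Section~4]{Car26}.

\begin{lemma}\label{lem:ring}
We have $|F_i|\le b/60$ for every phase $i$.
\end{lemma}

\begin{proof}
Put $\varphi(t)=d$ if $v_t=r_{t+d}$ with $0\le d<k$, and $\varphi(t)=k$ if
$v_t$ is a target. We claim that $\varphi(t+1)\ge\varphi(t)-2$ for
$1\le t<\tau L$. This is clear if $v_{t+1}$ is a target. If $v_{t+1}=r_t$, then
$\varphi(t+1)=k-1$. Otherwise $v_{t+1}=r_{t+d}$ with $1\le d<k$, so
$\varphi(t+1)=d-1$. In this case $v_t$ is a cycle vertex with
$\varphi(t)\le d+1$, by~(i) and~(ii). This proves the claim.

Suppose that $t_1<t_2$ lie in phase $i$ and that $v_{t_1}$ and $v_{t_2}$ are
targets of different branches. No edge joins different branches during the
phase, so at some step $t$ with $t_1<t<t_2$ the walk moves from a cycle vertex
to a target. That cycle vertex is the hub, so $\varphi(t)=0$. Since
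$\varphi(t_1)=k$, the claim gives $t_2-t_1>k/2$.

Thus the walk meets at most one branch in any $\lfloor k/2\rfloor$ consecutive
steps of the phase, and the phase consists of $\lfloor b/60\rfloor$ such
intervals.
\end{proof}

\section{Evasive assignments}\label{sec:assignment}

The second lemma is the analogue for our five permutations of the evasion
lemma in~\cite[Section~5.2]{Car26}.

\begin{lemma}\label{lem:evasive}
If $F_1,\ldots,F_\tau\subseteq B$ each have at most $b/60$ elements, then some
target $x$ satisfies $\lambda_i(x)\notin F_i$ for all $1\le i\le\tau$.
\end{lemma}

\begin{proof}
Let $Y_0=B$ and $Y_i=N(Y_{i-1})\setminus F_i$. By~\eqref{eq:expand} and
induction, $|Y_i|\ge b/2$ for all $i$. Pick $y_\tau\in Y_\tau$. Working
backwards, pick $y_{i-1}\in Y_{i-1}$ and a digit $z_i$ with
$y_i=\pi_{z_i}(y_{i-1})$, for $i=\tau,\ldots,1$. If $z$ is the number with
digits $z_1,\ldots,z_\tau$, then $\lambda_i(x_{z,y_0})=y_i\notin F_i$ for all
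$1\le i\le\tau$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:basic} gives (a) and (b), and hence also that $\TG$ is
always-connected.

Take a temporal walk with fewer than $\tau L$ steps, from any start vertex, and
pad it by waiting to $v_1,\ldots,v_{\tau L}$. By Lemmas~\ref{lem:ring}
and~\ref{lem:evasive}, there is a target $x$ with $\lambda_i(x)\notin F_i$ for
every $i$. If $v_t=x$ and $t$ lies in phase $i$, then $\lambda_i(x)\in F_i$, a
contradiction. So the walk misses $x$, and every exploration takes at least
$\tau L$ steps. By~\eqref{eq:params},
\[
  \frac{\Delta n}{76800}\le\frac b{120}\cdot\frac k4\le L\le\Delta n,
  \qquad
  \frac{1+\log(n/\Delta)}{3}\le\tau\le2+\log(n/\Delta).
\]
The lower bounds give~(c), and the upper bounds give~(d). Finally, $\TG$ is
determined by its first $\tau L=O(n^2)$ snapshots, and the formulas of
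Section~\ref{sec:construction} produce each of them in polynomial time.
\end{proof}

\section{Variants of the construction}\label{sec:variants}

\paragraph*{Random permutations.}
If only the existence of $\TG$ is wanted, a counting argument in the style of
Pinsker~\cite{Pin73} replaces Theorem~\ref{thm:gg}. Take ten independent
uniformly random permutations of a set $B$ of any size $b$. For fixed
$Y,Z\subseteq B$ with $|Y|\ge b/2$ and $|Z|\le3b/4$, all ten map $Y$ into $Z$
with probability at most $(3/4)^{5b}$. There are at most $4^b$ such pairs, and
$4\,(3/4)^5<1$, so some ten permutations satisfy~\eqref{eq:expand}. The proof
then goes through with base ten in place of base five,
$b=\lfloor\Delta/40\rfloor$, and adjusted constants.

\paragraph*{The degree of the targets.}
The gates and the Gray code of~\cite{Car26} keep the underlying degree of every
target at most five, which our construction does not. The theorem does not ask
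for this, and in both constructions the cycle vertices have underlying degree
$\Theta(\Delta)$.

\section{Open questions}

Our proof does not change the order of the lower bound, so the gap of
$O(\log^2(1+n/\Delta))$ to the upper bound of~\cite{Mei26} remains. We also do
not know whether the deterministic construction can be carried out, for the
whole range of $\Delta$, without explicit expanders.

\end{document}
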